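# A short proof of Tsujii's theorem on physical measures for partially hyperbolic surface endomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsujii proved that, for $r\ge19$, a generic partially hyperbolic $C^r$ surface endomorphism has finitely many ergodic physical measures whose basins cover almost every point. We give a short, self-contained proof. It allows critical points, includes his statements on absolute continuity and measure-theoretic genericity, and lowers $19$ to $11$.

## 1. Introduction

Let $M$ be the torus $\mathbb T=\mathbb R^2/\mathbb Z^2$, or a compact region in it with $C^2$ boundary. Let $m$ be Lebesgue measure. A map $F:M\to M$ is *partially hyperbolic* if there is a continuous splitting $TM=E^c\oplus E^u$ into lines with
$$\|DF^n|E^u\|\ge ce^{\lambda n},\qquad \|DF^n|E^c\|\le Ce^{-\lambda n}\|DF^n|E^u\|,\qquad \lambda>0.$$
As in [T, §3.2], we understand this in the usual sense of invariant cone fields. That is, $DF^{-1}(E^c)=E^c$, which is automatic away from critical points.

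Let $\mathcal{PH}^r$ be the set of such $C^r$ maps, where $r\ge 2$ is an integer. Let $\mathcal{PH}^r_0$ consist of those without critical points.

The *basin* $B(\mu)$ of an invariant probability $\mu$ is the set of $x$ with $\frac1n\sum_{j<n}\delta_{F^jx}\to\mu$. The measure is *physical* if $m(B(\mu))>0$. Let $\mathcal S^r$ be the set of $F\in\mathcal{PH}^r$ for which at least one of the following fails.

**(a)** There are finitely many ergodic physical measures whose basins cover $m$-almost all of $M$.

**(b)** Every physical measure whose Lyapunov exponents have positive sum is absolutely continuous.

A set $E\subset C^r(M,\mathbb T)$ is *shy* for a probability on $C^r(M,\mathbb R^2)$ if $\{f:G+f\in E\}$ is null for every $G\in C^r(M,\mathbb T)$. Let $\mathcal Q^r_s$ be the set of probabilities on $C^r(M,\mathbb R^2)$ that are quasi-invariant under all translations by $C^s$ maps. The set $E$ is *timid* for $\mathcal Q^r_s$ if this class is nonempty and $E$ is shy for all its members.

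### Previous results

Tsujii [T, Theorems 1.1, 2.1, 2.2] proved the following.

* $\mathcal S^r$ is meagre in $\mathcal{PH}^r$ for $r\ge19$.
* $\mathcal S^r\cap\mathcal{PH}^r_0$ is meagre for $r\ge2$, and timid for $\mathcal Q^r_s$ when $s\ge r+2$.
* Let $s\ge r+3$. Then $\mathcal S^r$ is shy for a certain member of $\mathcal Q^r_{s-1}$ if, for some integer $3\le\nu\le r-2$,
$$(r-2)(r+1)<(r-\nu-2)\Big(2(r-3)-\frac{2s-r-\nu+1}{\nu}\Big).\tag{1.1}$$
It is timid for $\mathcal Q^r_{s-1}$ if (1.1) holds with $s+2$ in place of $s$.

We know of no other proof of these results. Related transversality arguments have been used for attractors in dimension three [Bo] and for random dynamics [BLOR]. For local diffeomorphisms of $\mathbb T$, Castorrini and Liverani [CL] obtain finiteness and decay of correlations under pinching and transversality hypotheses. Cantarino and Santiago [CS] prove rigidity of fully supported $u$-Gibbs measures with positive central exponent.

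### The result

**Theorem.**

1. *$\mathcal S^r$ is meagre in $\mathcal{PH}^r$ for every $r\ge11$.*
2. *For $r\ge2$, the set $\mathcal S^r\cap\mathcal{PH}^r_0$ is meagre, and it is timid for $\mathcal Q^r_s$ whenever $s\ge r+2$.*
3. *$\mathcal S^r$ is timid for $\mathcal Q^r_s$ if $s\ge r+2$ and there are integers $d\ge1$ and $2\le\nu<r$ with*
$$(d+1)(d+4)+\frac4\nu<(r-\nu)\Big(2d-\frac{2s-r-\nu+1}{\nu}\Big).\tag{1.2}$$

This contains all the statements of Tsujii listed above. Indeed, (1.1) forces its last factor to exceed $1$, so it implies (1.2) with $d=r-3$. Moreover, (1.2) persists when $s$ decreases.

### What is new

The central part of [T] propagates $L^2$ bounds along nonuniformly behaved orbits. It uses scale-dependent seminorms, Lasota–Yorke inequalities and a multiscale decomposition. We do not propagate any such bound.

Instead we observe that the density of $F^n_*m$ cannot decay exponentially along typical orbits. At a positive proportion of times, the conditional law of the past is therefore spread over exponentially many branches. Generically these branches cannot all arrive with the same direction. A single change of variables then gives an $L^2$ bound (Proposition 4).

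This argument treats positive, zero and negative central exponents together, as long as area grows. It needs only a *qualitative* transversality condition, which we prove generic using fixed finite-dimensional families of perturbations (§5). Critical points are handled by the elementary bound $\|D^jF^n\|\le C\|DF^n\|^j$ and by perturbing the Jacobian at the point of contact (§6).

We use no lemma of [T], no Pesin theory and no jet transversality theorem.

Several ideas do come from [T]. These are the use of transversal crossings to obtain $L^2$ densities (credited there to [PS]), the overcounting of tuples of branches in §5, and the exclusion of flat contacts by moving only high derivatives in §6. Proposition 5 is a Hopf argument in the style of [BV]. Our record times resemble Pliss times, as used in [ABV]. Identity (4.2) underlies Ruelle's folding entropy [R]. Probes come from [HSY].

## 2. Cones and distortion

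Let $F_0\in\mathcal{PH}^r$ satisfy $F_0(M)\subset\operatorname{int}M$. The usual cone criterion gives a bounded open $C^r$ neighbourhood $\mathcal U$ of $F_0$ and a smooth field $\mathcal C$ of closed cones with nonempty interior, with the following properties.

For $F\in\mathcal U$, put $\Lambda_n=\|DF^n\|$, $J_n=|\det DF^n|$ and $J=J_1$. Then $DF\,\mathcal C\subset\mathcal C$, the invariant line field $E^c$ makes an angle at least $c$ with $\mathcal C$, and
$$|DF^nv|\asymp\Lambda_n\ge ce^{\lambda n}\quad(v\in\mathcal C,\ |v|=1),\qquad J_n/\Lambda_n^2\le Ce^{-\lambda n}.$$
Here $\asymp$ means equality up to bounded factors. The constants $c,C>0$ may change from line to line. We also fix a compact set $M_0\subset\operatorname{int}M$ containing a uniform neighbourhood of $F(M)$ for all $F\in\mathcal U$.

It follows that $\Lambda_{n+k}\asymp\Lambda_n\cdot\Lambda_k\circ F^n$ and $\|DF^n|E^c\|\asymp J_n/\Lambda_n$. The action of $DF^n$ on directions in $\mathcal C$ has derivative of size $J_n/|DF^nv|^2\asymp J_n/\Lambda_n^2$. Taylor's formula gives
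$$y\ne y'\text{ in }M_0,\quad F(y)=F(y')\quad\Longrightarrow\quad|y-y'|\ge cJ(y).\tag{2.1}$$

**Lemma 1.** *The following hold uniformly in $n$ and in $F,G\in\mathcal U$.*

*(i) $\|D^jF^n\|\le C\Lambda_n^j$ for $1\le j\le r$. In particular, $1/\Lambda_n$ is Lipschitz.*

*(ii) Let $\gamma$ be a unit-speed curve tangent to $\mathcal C$, with bounded derivatives up to order $j$, where $2\le j\le r$. The same is true of $F^n\gamma$ reparametrized by arclength, and $\log|(F^n\circ\gamma)'|$ is a Lipschitz function of that arclength. For $j=2$, a Lipschitz tangent suffices.*

*(iii) With $d_j=|F^jx-G^jy|+\|F-G\|_{C^1}$, we have*
$$\big|\log\|DF^n(x)\|-\log\|DG^n(y)\|\big|\le C\Big(1+\sum_{j<n}d_j\Big).$$

*Proof.* (i) Use induction on $j$. For $j\ge2$, the chain rule gives $D^jF^{k+1}=DF(F^k)\,D^jF^k+O(\Lambda_k^j)$. Hence
$$\|D^jF^n\|\le C\sum_{k<n}(\Lambda_n/\Lambda_k)\Lambda_k^j\le C\Lambda_n^j.$$

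(ii) By (i), the curve $\sigma=F^n\circ\gamma$ satisfies $|\sigma^{(i)}|\le C|\sigma'|^i$ for $1\le i\le j$. This gives both assertions.

(iii) Iterate a cone vector along each orbit, and let $\alpha_j$ be the angle between the two vectors at time $j$. Directions in $\mathcal C$ are contracted, so for a fixed large $k$,
$$\alpha_{j+k}\le\alpha_j/2+C(d_j+\dots+d_{j+k-1}).$$
Thus $\sum_{j<n}\alpha_j\le C(1+\sum_{j<n}d_j)$. The logarithms of the two stretching factors at step $j$ differ by $O(\alpha_j+d_j)$. ∎

Fix $R$ bounding the arclength derivatives, up to order $r$, of all iterates of straight segments tangent to $\mathcal C$. A *$u$-curve* is a unit-speed curve in $M_0$, tangent to $\mathcal C$, with $R$-Lipschitz tangent.

A *square* is a closed square $Q\subset\operatorname{int}M$ with Euclidean coordinates $(u,w)$ along its sides, such that $\partial_u\in\mathcal C$ throughout $Q$. We call the segments $w=\text{const}$ *horizontal*. Let $m_Q$ be normalized Lebesgue measure on $Q$, and put $m_{Q,n}=F^n_*m_Q$.

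For large $n$, cut the $F^n$-images of the horizontal segments into arcs $\gamma$ of length between $1$ and $2$. By Lemma 1(ii),
$$\int\varphi\,dm_{Q,n}\le C\sup_\gamma\int_\gamma\varphi\qquad(\varphi\ge0),\tag{2.2}$$
with $C$ independent of $Q$.

## 3. Two conditions

The first condition is trivial for maps without critical points.

**(I)** *The critical set has measure zero. There is $C$ such that $\int(\log J)^2\,dm_{Q,n}\le C$ for every square $Q$ and all $n\ge n(Q)$.*

To state the second, call a quadruple $(a,b,\varepsilon,K)$ of rationals a *type* if $\varepsilon,K>0$ and $a-|b|\ge30\varepsilon$.

A *past* of $z$, of length $N\le\infty$, is a sequence $(x_k)_{0\le k\le N}$ in $M_0$ with $x_0=z$ and $F(x_k)=x_{k-1}$. Indices $k$ are always finite. The past is *regular* for the type if, for all $k\le N$,
$$|\log\Lambda_k(x_k)-ak|\le K+\varepsilon k,\qquad|\log J_k(x_k)-(a+b)k|\le K+\varepsilon k.\tag{3.1}$$
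If $x$ is regular and another past $x'$ of $z$ first differs from it at index $k$, then (2.1) and (3.1) give
$$J(x_j)\ge ce^{-2\varepsilon j}\quad(1\le j\le N),\qquad|x_k-x'_k|\ge ce^{-2\varepsilon k}.\tag{3.2}$$

A *coherent tree* of length $N$ consists of a point $z$, a direction $\theta$, and a probability $p$ on the regular pasts of $z$ of length $N$, such that
$$p\{x:x_k=w\}\le e^{K-(a+b-2\varepsilon)k},\qquad \operatorname{dist}\big(\theta,DF^k\mathcal C(x_k)\big)\le1/N\tag{3.3}$$
for all $k\le N$, all $w$, and all $x\in\operatorname{supp}p$. An infinite coherent tree is thus a large family of pasts that all produce exactly the same unstable direction.

**(T)** *$F$ has no infinite coherent tree of any type.*

**Lemma 2.** *Fix a type. Suppose $F_i\to F$ in $\mathcal U$, and $(z_i,\theta_i,p_i)$ are coherent trees for $F_i$ of lengths $N_i\to\infty$, where $N_i=\infty$ is allowed. Then every limit point $(z,\theta,p)$ is an infinite coherent tree for $F$.*

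*Proof.* Extend finite pasts arbitrarily, so that the $p_i$ are probabilities on the compact space $M_0^{\mathbb N}$. Regularity and the condition on $\theta$ pass to the limit. For fixed $k$, (3.2) shows that the values of $x_k$ on $\operatorname{supp}p_i$ are separated, uniformly in $i$. So the mass bound in (3.3) holds for open balls of a fixed small radius, and it also passes to the limit. ∎

In particular, under (T), the lengths of coherent trees of any given type are bounded.

## 4. Conditions (I) and (T) imply (a) and (b)

Fix $F\in\mathcal U$ satisfying (I) and (T). Let $\mathcal L_Q$ be the set of limit points of $\frac1n\sum_{j<n}m_{Q,j}$. Let $\mathcal L$ be the closure of the union of all the $\mathcal L_Q$.

By (I) and lower semicontinuity, $\log J\in L^2(\mu)$ for all $\mu\in\mathcal L$. Also, $\log\Lambda_n$ differs by a bounded amount from the Birkhoff sum of a continuous function, namely the logarithmic expansion on $TM/E^c$. So Birkhoff's theorem gives the exponents
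$$\chi_u=\lim\tfrac1n\log\Lambda_n,\qquad\chi_u+\chi_c=\lim\tfrac1n\log J_n$$
$\mu$-almost everywhere, and $\chi_u-\chi_c\ge\lambda$.

Since the critical set is null, preimages of null sets are null. Thus $m_{Q,n}$ has density
$$f_n(z)=\frac1{m(Q)}\sum_{x\in Q\cap F^{-n}z}\frac1{J_n(x)}.$$
The conditional law $p_{n,z}$ of $m_Q$, given $F^nx=z$, assigns mass $1/(m(Q)J_n(x)f_n(z))$ to each such $x$. By Sard's theorem, we need only consider regular values $z$. Let $\theta_n(x)$ be the direction of $\partial_uF^n(x)$.

### 4.1. Crossings

**Lemma 3.** *For $0<\alpha\le1$, every square $Q$ and all large $n$,*
$$\int f_n(z)^2\,(p_{n,z}\times p_{n,z})\big\{(x,x'):\angle(\theta_n(x),\theta_n(x'))>\alpha\big\}\,dz\le C\alpha^{-3},$$
*with $C$ independent of $Q$.*

*Proof.* Consider the surface of pairs $x=(u,w)$, $x'=(u',w')$ of regular points of $F^n$ that have a common image $z$ and angle greater than $\alpha$. Both $z$ and $(w,w')$ are local coordinates on it, and
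$$\frac{dz}{J_n(x)J_n(x')}=\frac{dw\,dw'}{|\partial_uF^n(x)\wedge\partial_uF^n(x')|}.$$
We must bound $m(Q)^{-2}$ times the integral of this density.

Fix $w,w'$. Cut the two horizontal segments into intervals whose images have length between $c\alpha$ and $2c\alpha$. For small $c$, bounded curvature implies that the images of two such intervals $I,I'$ cross at most once at an angle greater than $\alpha$. By bounded distortion, this crossing contributes at most $C\alpha^{-3}|I||I'|$. Summing over $I,I'$ and integrating in $w,w'$ gives $C\alpha^{-3}m(Q)^2$. ∎

### 4.2. Area expansion

**Proposition 4.** *Let $\mu\in\mathcal L$ satisfy $\operatorname{ess\,inf}(\chi_u-|\chi_c|)>0$. There are $c,C>0$ and a neighbourhood $V$ of $\mu$ with the following property. For every square $Q$ and every $\mu'\in\mathcal L_Q\cap V$, there is a function $\rho\ge0$ such that*
$$\rho m\le\mu',\qquad\int\rho\,dm\ge c,\qquad\|\rho\|_{L^2}\le C,$$
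*and $\int_X\rho\,dm\le m_Q(X)$ for every Borel set $X=F^{-1}X$.*

*Proof.* Fix a rational $\varepsilon>0$ with $\chi_u-|\chi_c|\ge32\varepsilon$ almost everywhere.

*Step 1: records are frequent.* Work on the probability space $(Q,m_Q)$. Put $g_n=f_n\circ F^n$ and $\xi_n=\log(g_n/g_{n-1})$.

By (2.1), the points $y\in M_0\cap F^{-1}z$ are centres of disjoint discs of radii $cJ(y)$. Hence $\sum_yJ(y)^2\le C$, and for $n\ge2$,
$$\mathbb E\big[e^{\xi_n}(J\circ F^{n-1})^3\big]\le\int_{M_0}f_n(Fy)J(y)^3\,dy=\int f_n(z)\sum_yJ(y)^2\,dz\le C.$$
Now $\xi_n^+\le\log^+(e^{\xi_n}J^3)+3|\log J|$, with $J$ evaluated at $F^{n-1}x$. So (I) gives $\mathbb E(\xi_n^++\varepsilon)^2\le C$ for $n\ge n_1(Q)$.

Put $W_n=\max_{j\le n}(\log g_j+\varepsilon j)$. Let $R_n$ be the event that the maximum is attained at $j=n$:
$$R_n=\{g_{n-k}\le e^{\varepsilon k}g_n\text{ for all }k\le n\}.$$
Then $0\le W_n-W_{n-1}\le1_{R_n}(\xi_n^++\varepsilon)$.

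Since $m_Q\{g_n<n^{-2}\}\le n^{-2}$, Borel–Cantelli gives $\liminf W_n/n\ge\varepsilon$ almost surely. Apply Fatou's lemma to $(W_n-W_{n_1})/n$, and then Cauchy–Schwarz. We obtain
$$\liminf_{n\to\infty}\frac1n\sum_{j<n}m_Q(R_j)\ge c_0>0,\tag{4.1}$$
where $c_0=c\varepsilon^2$ is independent of $Q$.

*Step 2: most pasts are regular.* Apply Birkhoff's theorem backwards in the natural extension of $\mu$. Round $\chi_u$ and $\chi_u+\chi_c$ to the nearest multiples $a$ and $a+b$ of $\varepsilon$. This produces a finite number $k_*$ of pairs $(a,b)$, all with $a-|b|\ge30\varepsilon$.

For a large integer $K$, the infinite pasts satisfying (3.1) strictly for one of these pairs have measure greater than $1-c_0/2$. Choose an integer $K'\ge K+\log(8k_*/c_0)$. By (T) and Lemma 2, we can fix $N$ such that there is no coherent tree of length $N$ of any of the types $(a,b,\varepsilon,K')$.

Let $O$ be the open set of $y$ for which $(F^{N-k}y)_{k\le N}$ satisfies (3.1) strictly for one of the types $(a,b,\varepsilon,K)$. Put
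$$V=\{\mu':\mu'(O)>1-c_0/2\}.$$
This is a neighbourhood of $\mu$. Let $\mu'\in\mathcal L_Q\cap V$, and for $n>N$ put $Y_n=R_n\cap F^{-(n-N)}O$. By (4.1), along the subsequence defining $\mu'$, the Cesàro averages of $m_Q(Y_n)$ have lower limit at least $c_0/2$.

*Step 3: at records, directions are spread out.* For $w\in F^{-k}z$, the definitions give
$$p_{n,z}\{x:F^{n-k}x=w\}=\frac{f_{n-k}(w)}{J_k(w)f_n(z)}.\tag{4.2}$$
Suppose $k\le N$ and this set contains a point of $Y_n$ whose last $N$ steps have type $(a,b,\varepsilon,K)$. Then (4.2) is at most $e^{K-(a+b-2\varepsilon)k}$. It follows that, for every direction $\theta$,
$$p_{n,z}\{x\in Y_n:\angle(\theta_n(x),\theta)\le1/N\}\le c_0/8.\tag{4.3}$$
Indeed, otherwise one type would carry mass at least $c_0/(8k_*)$. Normalizing that part and retaining its last $N$ steps would give a coherent tree of type $(a,b,\varepsilon,K')$.

Let $Z_n=\{z:p_{n,z}(Y_n)\ge c_0/4\}$. For $z\in Z_n$, (4.3) shows that pairs with angle greater than $1/N$ have probability at least $c_0^2/32$. Lemma 3 gives $\int_{Z_n}f_n^2\,dm\le C$ for large $n$, with $C$ independent of $Q$. On the other hand,
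$$\int_{Z_n}f_n\,dm\ge m_Q(Y_n)-c_0/4.$$

Discard finitely many $n$, and let $\rho$ be a weak $L^2$ limit point of the Cesàro averages of $1_{Z_n}f_n$ along the subsequence defining $\mu'$. Then $\rho m\le\mu'$, $\|\rho\|_{L^2}\le C$ and $\int\rho\,dm\ge c_0/4$. The last assertion holds because $\int_Xf_n\,dm=m_Q(X)$. ∎

### 4.3. Central contraction

Choose a dense sequence $(\varphi_i)$ in $C(M)$, and define
$$\Psi(x)=\Big(\limsup_{n\to\infty}\frac1n\sum_{j<n}\varphi_i(F^jx)\Big)_i\in\mathbb R^{\mathbb N}.$$
Then $\Psi\circ F=\Psi$, asymptotic orbits have the same value of $\Psi$, and each nonempty basin is a level set of $\Psi$. Let $\mathbf G$ be the union of the basins of all ergodic measures. It has full measure for every invariant probability.

**Proposition 5.** *Let $\mu\in\mathcal L$ satisfy $\mu\{\chi_c<0\}>0$. There are an open set $U$ with $\mu(U)>0$ and an ergodic measure $\mu_*$ such that $m$-almost every point that visits $U$ infinitely often lies in $B(\mu_*)$.*

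*Proof.* Fix a small $\ell>0$, depending only on $\mathcal U$.

*Step 1: contracting curves.* By monotone convergence, for small $\tau>0$ the continuous function $\varphi=\log(\|DF|E^c\|+\tau)$ has negative Birkhoff average on a set of positive $\mu$-measure. So there are $\beta>0$ and a compact set $Z\subset\mathbf G\cap F(M)$, with $\mu(Z)>0$, on which
$$\sum_{j<n}\varphi\circ F^j\le C-2\beta n\quad\text{for all }n.$$

Call $y'$ a *partner* of $y\in Z$ if $|F^ny-F^ny'|\le\ell e^{-\beta n}$ for all $n\ge0$. Integral curves of $E^c$ exist by Peano's theorem. Uniform continuity of $\varphi$ and induction on $n$ show that such a curve through $y\in Z$, of a fixed small length, consists of partners of $y$.

Shrink $Z$, keeping $\mu(Z)>0$, so that it lies in a very small open disc $U$. By transversality, each point of $Z$ then has a partner on every $u$-curve $\tilde\gamma:[-1,1]\to M$ with $\tilde\gamma(0)\in U$.

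By (2.2), every open neighbourhood of $Z$ meets some $u$-curve of length at most $2$ in length at least $c\mu(Z)$. Shrink the neighbourhood to $Z$ and apply Arzelà–Ascoli. Since $Z$ is compact, the limit curve meets $Z$ in positive length. Choose a subarc $\gamma$ of length at most $\ell$ such that $S=\gamma\cap Z$ has positive length.

*Step 2: comparison of lengths.* Let $S_1\subset S$ be compact, and let $\tilde S_1$ be the compact set of its partners on a curve $\tilde\gamma$ as above. We claim that
$$|S_1|\le C|\tilde S_1|,\tag{4.4}$$
with $C$ independent of $\tilde\gamma$. Here points of a curve are identified with their parameters.

Cover $\tilde S_1$, with multiplicity at most two, by intervals with centres $y'\in\tilde S_1$ and radii $c/\Lambda_n(y')$. Their total length is at most $2|\tilde S_1|+o(1)$ as $n\to\infty$. For small $c$, Lemma 1(i) shows that their first $n$ images have length at most $\ell$.

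Take one such interval. Suppose its centre $y'$ is a partner of $y\in S_1$, and that $y_1\in S_1$ also has a partner in it. Then $|F^jy-F^jy_1|\le3\ell$ for all $j\le n$.

A short arc of bounded curvature is at most twice as long as its chord. By induction on $j\le n$, the $F^j$-image of the arc of $\gamma$ from $y$ to $y_1$ therefore has length at most $6\ell$. By Lemma 1(ii) and (iii), this arc has length at most $C/\Lambda_n(y)\le C'/\Lambda_n(y')$. Summing over the cover proves (4.4).

*Step 3: density points.* Cover $\operatorname{int}M$ by the interiors of countably many squares. Almost every $x$ is a Lebesgue point of every coordinate $\Psi_i$ along its horizontal segment. Suppose such an $x$ visits $U$ infinitely often.

At each large visit time $n$, let $\tilde\gamma_n$ be the arc of radius $1$ about $F^nx$ in the image of that segment. Bounded distortion and invariance of $\Psi$ give, for each $\tau>0$,
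$$\big|\{y\in\tilde\gamma_n:|\Psi_i(y)-\Psi_i(x)|\ge\tau\}\big|\longrightarrow0.$$
Partners have the same $\Psi$. So (4.4) implies that $\Psi(y)=\Psi(x)$ for almost every $y\in S$. Since $S\subset\mathbf G$, all these points $x$ lie in the basin of one ergodic measure. ∎

### 4.4. Proof of (a) and (b)

Let $X_1,X_2,\dots$ be sets of positive measure, each the preimage of a Borel set under $\Psi$. By the density theorem, choose squares $Q_i$ with $m_{Q_i}(X_i)\to1$. Choose $\mu_i\in\mathcal L_{Q_i}$, and pass to a subsequence with $\mu_i\to\mu\in\mathcal L$. There are two cases.

*Case 1: $\mu\{\chi_c<0\}>0$.* Take $U$ and $\mu_*$ from Proposition 5. For large $i$ we have $\mu_i(U)>\mu(U)/2$. So the points visiting $U$ infinitely often have $m_{Q_i}$-measure at least $\mu(U)/2$. Thus $B(\mu_*)$ meets $X_i$ for all large $i$.

*Case 2: $\chi_c\ge0$ almost everywhere.* Then $\chi_u-|\chi_c|\ge\lambda$. Proposition 4 gives functions $\rho_i$ for large $i$. They vanish almost everywhere outside $\mathbf G$, and $\int_{M\setminus X_i}\rho_i\,dm\to0$. By Cauchy–Schwarz, $m(X_i\cap\mathbf G)\ge c>0$ for all large $i$.

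In neither case can the $X_i$ be pairwise disjoint. Hence $\Psi_*m$ has finite support, and finitely many level sets of positive measure cover almost all of $M$.

Now take every $X_i$ equal to one of these level sets, $X$. In both cases $X$ meets $\mathbf G$, so $X$ is the basin of an ergodic measure. This proves (a). It also shows that every physical measure is ergodic.

For (b), let $\mu$ be physical with $\chi_u+\chi_c>0$. Then $\chi_u-|\chi_c|$ is a positive constant. Take $X_i=B(\mu)$. We have $\mu_i\ge m_{Q_i}(B(\mu))\,\mu$, so $\mu_i\to\mu$ in total variation.

By Proposition 4, for large $i$ the absolutely continuous part of $\mu_i$ has mass at least $c$. Hence $\mu$ has a nonzero absolutely continuous part. This part is invariant because $F_*$ preserves absolute continuity. By ergodicity it equals $\mu$. ∎

## 5. Condition (T) is generic

For $s\ge r$, call a set *$s$-negligible* if it is covered by countably many closed subsets of $C^r(M,\mathbb T)$, each shy for some probability carried by $C^s(M,\mathbb R^2)$.

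A *probe* for $E$ is a finite-dimensional space of $C^\infty$ maps, every translate of which meets $E$ in a Lebesgue null set. A closed set with a probe is $s$-negligible for every $s$.

**Proposition 6.** *For all $s\ge r\ge2$, the maps in $\mathcal U$ violating (T) form an $s$-negligible set.*

*Proof.* Fix a type and an integer $q>2a/\varepsilon$. Write $b^\pm=\max(\pm b,0)$.

By Lemma 2, the quadruples $(F,z,\theta,p)$ consisting of a map and an infinite coherent tree form a closed subset $\mathcal T$ of the product of $\mathcal U$ with a compact metrizable space. We will find a neighbourhood of each point of $\mathcal T$ whose projection $E$ to $\mathcal U$ is closed and has a probe. This suffices, since countably many such neighbourhoods cover $\mathcal T$ and there are countably many types.

*Step 1: the probe.* Fix $(F,z,\theta,p)\in\mathcal T$. On $\operatorname{supp}p$, each $x_k$ takes finitely many values, whose masses tend uniformly to zero as $k\to\infty$. At most one point of $F^{-k}z$ is periodic. So some event $\{x_{k_0}=y_*\}$, with $y_*$ nonperiodic, has positive mass.

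Choose $P>k_0$ such that, within this event, $x_P$ takes $q$ distinct values $w_1,\dots,w_q$ with positive mass. Let $P'>P$ be large. For each $i$, choose a past $\xi^i$ of length $P'$, of positive mass, with $\xi^i_P=w_i$.

An equality $\xi^i_k=w_j$ forces $F^{|P-k|}y_*=y_*$, and hence $(k,i)=(P,j)$. Take $\delta>0$ so small that $|\xi^i_k-w_j|>2\delta$ in all other cases, and that the $2\delta$-ball about $F$ lies in $\mathcal U$. We fix $P'$, and then $\delta$, in Step 4. The constants in Steps 2–4 do not depend on them.

Say that a past has *class $i$* if $|x_k-\xi^i_k|\le\delta/4$ for all $k\le P'$. Let $E$ be the set of maps within $C^r$ distance $\delta$ of $F$ that have an infinite coherent tree giving mass at least $c_*$ to each class. For small $c_*>0$, this is the projection of a closed neighbourhood of our point of $\mathcal T$. It is closed, because the other factor is compact.

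Let $\kappa$ be a smooth cutoff supported in the unit disc and equal to $1$ on the disc of radius $1/2$. With $\perp$ denoting rotation by a right angle, put
$$\psi_i(y)=\kappa\Big(\frac{y-w_i}\delta\Big)\big(DF(w_i)(y-w_i)\big)^\perp .$$
Then $|\psi_i|\le C\delta$ and $\|D\psi_i\|\le C$.

Fix any $G$, and put $G_t=G+\sum t_i\psi_i$ and $T=\{t\in\mathbb R^q:G_t\in E\}$. We must show that $T$ is null. For each $t\in T$, choose a tree $(z_t,\theta_t,p_t)$ witnessing $G_t\in E$.

For large $N$, put
$$h=e^{-3\varepsilon N},\qquad\varrho=e^{-(b^-+9\varepsilon)N},\qquad\eta=e^{-(a-b-3\varepsilon)N}\le\varrho.$$
Divide $\mathbb R^q$ into cubes $D$ of side $\varrho$. Cover the space of pairs $(z,\theta)$ by $O(\eta^{-3})$ cubes $D'\times D''$ of side $\eta$. Fix one cube of each kind, and let
$$T'=\{t\in T\cap D:(z_t,\theta_t)\in D'\times D''\}.$$
Assume $T'\ne\emptyset$. For large $N$, we then have $G_t\in\mathcal U$ for all $t\in D$.

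*Step 2: continuation of pasts.* We have $Nhe^{2\varepsilon N}\to0$, and the maps $G_t$ with $t\in D$ are within $C\varrho\ll h$ of each other in $C^1$. Lemma 1(iii) and (3.2) therefore give:

$(*)$ If an orbit segment of one of these maps stays within $h$ of a segment of a regular past of length $N$ of another, then the corresponding values of $\Lambda_j$ and $J_j$ are comparable.

In particular, a past within $h$ of a regular one is regular, after increasing $K$ by a constant.

Consider a family of pasts of $z$ under $G_t$ that are regular in this sense. Dots denote variations in $(t,z)$, and $|\dot t|$ is the maximum norm. The inverse of a $2\times2$ matrix $A$ has norm $\|A\|/|\det A|$. So (3.1) gives
$$\|(DG_t^{j}(x_k))^{-1}\|\le Ce^{(b^-+4\varepsilon)k}\qquad(j\le k).$$
Differentiating $G_t(x_k)=x_{k-1}$ and solving the resulting recursion, we get
$$|\dot x_k|\le Ce^{(b^-+5\varepsilon)k}\big(|\dot z|+\delta|\dot t|\big).\tag{5.1}$$

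Take $t\in T'$ and a past in $\operatorname{supp}p_t$, truncated at length $N$. Continue it by the implicit function theorem along segments in $D\times D'$ starting at $(t,z_t)$. While it stays within $h$ of its initial position, (5.1) bounds its displacement by $Ce^{-4\varepsilon N}\ll h$. So the continuation never stops.

By (3.2), the continued past is the only one within $h$ of the initial past. It is therefore a $C^1$ function on $D\times D'$. Call such a function a *branch*, of class $i$ if the initial past has class $i$. Two branches that agree at one point agree everywhere.

*Step 3: there are at most $Ce^{(a+b^++13\varepsilon)N}$ branches.* Evaluate all branches at one point $(t,z)$. For each resulting past $x$, let
$$W(x)=\{y:|G_t^jy-x_{N-j}|\le h\text{ for all }j\le N\}.$$
These sets are disjoint by (3.2). On $W(x)$, for $j\le N$, statement $(*)$ gives
$$\|DG_t^j\|\le Ce^{(a+\varepsilon)N},\qquad\|DG_t^j|E^c\|\asymp J_j/\Lambda_j\le Ce^{(b^++4\varepsilon)N}.$$

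Start at $x_N$. Move at most $e^{-(b^++8\varepsilon)N}$ along an integral curve of $E^c$, and then at most $e^{-(a+5\varepsilon)N}$ along any straight segment. While we remain in $W(x)$, all iterates up to time $N$ move by at most $Ce^{-4\varepsilon N}\ll h$. So we never leave $W(x)$.

The integral curve is uniformly transverse to $\mathcal C$, so its diameter is comparable to its length. Hence $m(W(x))\ge ce^{-(a+b^++13\varepsilon)N}$, which proves the bound.

*Step 4: the parameter $t_i$ rotates branches of class $i$.* For such a branch, fix a vector $v$ that lies in $\mathcal C(x_N)$ throughout $D\times D'$. Let $\Theta(t,z)$ be the direction of $DG_t^N(x_N)v$. Put $A_k=DG_t(x_k)$, and let $v_k$ be the normalized image of $v$ at $x_k$. The chain rule gives
$$\dot\Theta=\sum_{k=1}^N\omega_k\frac{A_kv_k\wedge\dot A_kv_k}{|A_kv_k|^2},\qquad\dot A_k=\sum_j\dot t_jD\psi_j(x_k)+D^2G_t(x_k)\dot x_k.$$
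Here $\omega_k$ is the derivative of the action of $DG_t^{k-1}(x_{k-1})$ on directions. By (3.1),
$$ce^{-(a-b+3\varepsilon)k}\le|\omega_k|\le Ce^{-(a-b-3\varepsilon)k}.$$

There are three kinds of terms.

* The terms containing $\dot x_k$ total $O(|\dot z|+\delta|\dot t|)$, by (5.1) and $a-b^+\ge30\varepsilon$.
* The remaining terms with $k>P'$ total $O(e^{-\varepsilon P'}|\dot t|)$.
* Of the remaining terms with $k\le P'$, only $(k,j)=(P,i)$ is nonzero. It equals $\omega_P\dot t_i+O(\delta|\dot t|)$, since $A_P=DF(w_i)+O(\delta)$.

Therefore
$$|\dot\Theta-\omega_P\dot t_i|\le C|\dot z|+C(\delta+e^{-\varepsilon P'})|\dot t|.$$
Choose $P'$, and then $\delta$, so that the last coefficient is less than half our lower bound for $|\omega_P|$.

Now take one branch of each class, with directions $\Theta_1,\dots,\Theta_q$. Each $\omega_P$ has constant sign. Integrating along a segment, with $i$ chosen so that $|t_i-t_i'|=|t-t'|$, gives
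$$|t-t'|\le C\Big(\max_i|\Theta_i(t,z)-\Theta_i(t',z')|+|z-z'|\Big).\tag{5.2}$$

*Step 5: counting.* Say that $t\in T'$ *uses* such a $q$-tuple of branches if their values at $(t,z_t)$ are truncations of pasts in $\operatorname{supp}p_t$. The cones $DG_t^N\mathcal C(x_N)$ have width $O(\eta)$ and contain $\theta_t$. Hence $|\Theta_i(t,z_t)-\theta_t|\le C\eta$ for all $i$.

By (5.2), all parameters using a given tuple lie in one ball of radius $C\eta$. By (3.3), every $t\in T'$ uses at least $ce^{q(a+b-2\varepsilon)N}$ tuples. Step 3 thus bounds the outer measure of $T'$ by $C\eta^qe^{q(b^-+15\varepsilon)N}$.

Summing over the cubes $D'\times D''$, we obtain
$$\frac{|T\cap D|}{|D|}\le C\eta^{-3}\Big(\frac\eta\varrho\Big)^qe^{q(b^-+15\varepsilon)N}=C\eta^{-3}e^{-q(a-|b|-27\varepsilon)N}\le Ce^{(6a-3q\varepsilon)N}.$$
This tends to zero uniformly in $D$, so $T$ is null. ∎

## 6. Condition (I) is generic

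This section is needed only for maps with critical points.

**Proposition 7.** *If $s\ge r$ and (1.2) holds, the maps in $\mathcal U$ violating (I) form an $s$-negligible set.*

*Proof. Step 1: a random perturbation.* Now let $\kappa$ be a smooth cutoff supported in the disc of radius $3$ and equal to $1$ on the disc of radius $2$. Put
$$f(x)=\sum_{l\ge4}\frac{2^{-ls}}{l^2}\sum_{\zeta\in2^{-l}\mathbb Z^2/\mathbb Z^2}(\kappa P_{l,\zeta})\big(2^l(x-\zeta)\big).$$
The $P_{l,\zeta}$ are independent and uniformly distributed in the unit ball of the space of polynomial maps $\mathbb R^2\to\mathbb R^2$ of degree less than $r$. The series converges in $C^s$. Fix $G$ and put $F=G+f$.

For each $x$, the matrix $DF(x)$ has an absolutely continuous law. By Fubini, the critical set is almost surely null. The sets $\{F:m\{J=0\}\ge1/k\}$ are closed, so this settles the first part of (I).

*Step 2: reduction to jets.* Let $\mathcal J$ be the compact set of $(r-2)$-jets at $0$ of unit-speed curves $\gamma$ with $\gamma(0)\in M_0$, $\gamma'(0)\in\mathcal C$, and derivatives bounded by $R$. Call $F$ *$n$-flat* if the $(r-2)$-jet of $(\det DF)\circ F^n\circ\gamma$ vanishes for some $\gamma\in\mathcal J$.

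Suppose that $F$ is not $n$-flat for some $n$. Along the arcs $\gamma$ in (2.2), taken at any large time, the functions $g=(\det DF)\circ F^n\circ\gamma$ are bounded in $C^{r-1}$. By compactness of $\mathcal J$, they satisfy $\max_{j\le r-2}|g^{(j)}|\ge c$ at every point. So each arc splits into boundedly many intervals, on each of which one $|g^{(j)}|$ is at least $c/2$.

Suppose $j\ge1$ and $\{|g|\le\tau\}$ has length $\ell$ in such an interval. This set contains $j+1$ points at mutual distances at least $\ell/(j+1)$. Their divided difference gives $c\le C\tau\ell^{-j}$, so $\ell\le C\tau^{1/j}$. Therefore $\int_\gamma(\log|g|)^2\le C$, and (2.2) gives the second part of (I).

Let $\mathcal U_1\subset\mathcal U$ be closed and at positive distance from the complement of $\mathcal U$. Countably many such sets cover $\mathcal U$. The set $E_n$ of $n$-flat maps in $\mathcal U_1$ is closed. It remains to prove that $\mathbb P(F\in E_n)\to0$, for then $\bigcap_nE_n$ is shy.

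*Step 3: discretization.* Suppose $F\in E_n$, with witness $\gamma$. Choose a power $L$ of $2$ with $L\le\Lambda_n(\gamma(0))<2L$. Then $\log L\asymp n$, so there are $O(n)$ choices of $L$. Choose $\delta=2^{-l}$ with $\delta^{-\nu}\asymp nL$, and put $A=\delta^s/l^2$.

A unit-speed jet is determined by its position and by its tangent angle and the derivatives of that angle. For $j\ge1$, the derivative $\gamma^{(j)}$ is a smooth function of the first $j$ of these angle coordinates. Hence there is a subset of $\mathcal J$ with at most
$$CL^{2(d+1)+d+(d-1)+\dots+1}=CL^{(d+1)(d+4)/2}$$
elements, one of which, $\gamma_*$, satisfies $|\gamma^{(j)}(0)-\gamma_*^{(j)}(0)|\le CL^{j-1-d}$ for $0\le j\le r-2$. This subset depends only on $L$.

By Lemma 1(i), the function $v\mapsto\det DF\big(F^n(\gamma(0)+v/L)\big)$ has bounded $C^{r-1}$ norm on a disc of fixed small radius. The jets of
$$u\mapsto L\big(\gamma(u/L)-\gamma(0)\big)\quad\text{and}\quad u\mapsto L\big(\gamma_*(u/L)-\gamma(0)\big)$$
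are bounded and differ by $O(L^{-d})$.

Put $\sigma_k(u)=F^k(\gamma_*(u/L))$ and $g=(\det DF)\circ\sigma_n$. For some point $\zeta$ of the $\delta$-grid, we conclude that
$$F\in\mathcal U_1,\quad|\sigma_n'(0)|\asymp1,\quad|\sigma_n(0)-\zeta|\le\delta,\quad|g^{(j)}(0)|\le CL^{-d}\ \ (j\le r-2).\tag{6.1}$$

*Step 4: the probability of (6.1).* Fix $L,\gamma_*,\zeta$, and condition on all coefficients except $P=P_{l,\zeta}$. Suppose (6.1) holds for one value $P_0$. Since $A\delta^{-r}\to0$, all values of $P$ give maps in $\mathcal U$ when $n$ is large. Dots now denote differentiation in a direction $\dot P$ of norm at most $1$. Thus $\|D^i\dot F\|\le CA\delta^{-i}$.

We first show that the curve $\sigma_n$ barely moves. We have
$$\dot\sigma_n=\sum_{k=1}^nDF^{n-k}(\sigma_k)\,\dot F(\sigma_{k-1}).$$
Put $L_k=\Lambda_{n-k}(\sigma_k(0))$. As long as $|\sigma_n'(0)|\asymp1$, Lemma 1(i) gives $|\sigma_k^{(i)}(0)|\le CL_k^{-i}$ for $i\ge1$.

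By the same lemma, the $u$-derivatives at $0$ of $DF^{n-k}(\sigma_k)$ are $O(L_k)$. The $i$-th derivative of $\dot F(\sigma_{k-1})$ is $O(A(\delta L_k)^{-i})$. Since $\sum_kL_k\le CL$, we get
$$|\dot\sigma_n^{(j)}(0)|\le CA\sum_kL_k\big(1+(\delta L_k)^{-j}\big)\le CA(L+n\delta^{-j})\qquad(j\le r-2).\tag{6.2}$$

As $s\ge\nu+1$, it follows that $\sigma_n(0)$ moves by $o(\delta)$ and $\sigma_n'(0)$ moves by $o(1)$. By continuity from $P_0$, the condition $|\sigma_n'(0)|\asymp1$, and hence (6.2), holds for all $P$ in the unit ball.

The Jacobian moves faster:
$$\dot g=\operatorname{tr}\big(\operatorname{adj}DF(\sigma_n)\cdot D\dot F(\sigma_n)\big)+D(\det DF)(\sigma_n)\,\dot\sigma_n.\tag{6.3}$$
For $\nu-1\le j\le r-2$, the $j$-th derivative of the second term at $0$ is $o(A\delta^{-j-1})$, by (6.2) and $L\asymp\delta^{-\nu}/n$. Define
$$\Phi(P)=\big(A^{-1}\delta^{j+1}g^{(j)}(0)\big)_{\nu-1\le j\le r-2}\in\mathbb R^{r-\nu}.$$

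Let $Z=(\sigma_n(0)-\zeta)/\delta$, $v=\sigma_n'(0)$ and $B=\operatorname{adj}DF(\sigma_n(0))$, all evaluated at $P_0$. Near $\sigma_n(0)$ we have $\dot F(x)=A\dot P((x-\zeta)/\delta)$. Rescaling $u$ by $\delta$ in (6.3) shows that $D\Phi=\Pi+o(1)$, uniformly in $P$, where
$$\Pi\dot P=\Big(\frac{d^j}{du^j}\Big|_{u=0}\operatorname{tr}\big(B\,D\dot P(Z+uv)\big)\Big)_j.$$

The linear map $\Pi$ has a bounded right inverse. To see this, choose a unit vector $e$ with $|Be|=\|B\|=\|DF\|\ge c$. Choose an affine function $\omega$ with bounded coefficients and $\omega(Z+uv)=u$. Integrating in the direction $Be$ gives a polynomial $\phi_j$, of degree at most $j+1$ and with bounded coefficients, such that $\partial_{Be}\phi_j=\omega^j/j!$. Then $\Pi(\phi_je)$ is the $j$-th basis vector.

For large $n$, the map $\Phi$ is therefore uniformly bi-Lipschitz on the slices of the unit ball parallel to the range of this right inverse. By Fubini, (6.1) has probability at most
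$$C\prod_{j=\nu-1}^{r-2}A^{-1}\delta^{j+1}L^{-d}\le n^CL^{-(r-\nu)\left(d-\frac{2s-r-\nu+1}{2\nu}\right)}.$$

For each $L$, there are at most $n^CL^{(d+1)(d+4)/2+2/\nu}$ pairs $(\gamma_*,\zeta)$. Condition (1.2) says exactly that the total exponent of $L$ is negative. Since $L\ge ce^{\lambda n}$, summing over $L$ gives $\mathbb P(F\in E_n)\to0$. ∎

## 7. Proof of the Theorem

First consider the closed set of maps $F\in C^r(M,M)$ with $F(M)\cap\partial M\ne\emptyset$. It is nowhere dense in $C^r(M,M)$: compose $F$ with a short flow of a smooth inward-pointing vector field.

The constant maps form a probe for this set. Indeed, if $G+v$ belongs to it, then $G+v'$ fails to map $M$ into $M$ for all $v'$ in a set of density $1/2$ at $v$. So the set of such $v$ has no density points.

The remaining maps in $\mathcal{PH}^r$ are covered by countably many neighbourhoods $\mathcal U$. By §4 and Propositions 6 and 7:

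* $\mathcal S^r\cap\mathcal{PH}^r_0$ is $s$-negligible for all $s\ge r\ge2$;
* $\mathcal S^r$ is $s$-negligible if $s\ge r$ and (1.2) holds.

A closed shy set has empty interior, because any open ball can be translated to meet the support of the measure. So the exceptional sets are meagre in each $\mathcal U$.

For $r\ge11$, take $s=r$, $d=4$ and $\nu=r-7$. Then (1.2) reads
$$40+4/\nu<56-56/\nu,$$
which holds since $\nu\ge4$. This proves the assertions about meagre sets.

Next, let a closed set $E$ be shy for a probability $\mathcal N$ carried by $C^s$, and let $\mathcal M\in\mathcal Q^r_s$. For every $G$, Fubini gives
$$\int\mathcal M\{f:G+f+g\in E\}\,d\mathcal N(g)=0.$$
So the integrand vanishes for some $g\in C^s$. By quasi-invariance it vanishes for $g=0$. Thus $s$-negligible sets are shy for every member of $\mathcal Q^r_s$.

Finally, $\mathcal Q^r_s$ is nonempty for $s\ge r+2$. The Gaussian Fourier series on $\mathbb T$ with variances $(1+|k|^2)^{-r-2}$ is almost surely $C^r$. By the Cameron–Martin theorem, its law is quasi-invariant along $H^{r+2}(\mathbb T)$. This space contains an extension of every $C^{r+2}$ function on $M$. Restricting two independent copies of the series to $M$ gives a member of $\mathcal Q^r_s$. ∎
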